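# The random wave model for toral eigenfunctions at every energy level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_E$ be the normalised sum of the plane waves whose frequencies are the $N_E$ lattice points on the circle of radius $\sqrt E$. We prove that $f_E$, viewed at the Planck scale around a random point of the torus, is asymptotically a Gaussian field along *every* sequence with $N_E\to\infty$. Bourgain proved this under a hypothesis on additive relations among lattice points, which is known only for generic or special $E$. Our theorem also covers a large class of non-constant coefficients, and arbitrary bounded coefficients when, for example, the radius is an integer. Bourgain's nodal domain asymptotic and Sartori's Planck-scale mass distribution laws follow with no exceptional energies.

## 1. Introduction

Identify $\mathbb Z^2$ with $\mathbb Z[i]$, and give $\mathbb T^2=\mathbb C/\mathbb Z[i]$ its Haar probability measure. For a positive integer $E$ that is a sum of two squares, put
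$$\Lambda_E=\{\xi\in\mathbb Z[i]:|\xi|^2=E\},\qquad N_E=|\Lambda_E|,\qquad e_\xi(x)=e^{2\pi i\langle \xi,x\rangle}.$$
The Laplace eigenfunctions of eigenvalue $4\pi^2E$ are
$$f_a=N_E^{-1/2}\sum_{\xi\in\Lambda_E}a(\xi)e_\xi .$$
We call $a$ the *coefficients* of $f_a$ and $E$ its *level*. *Bourgain's eigenfunction* $f_E$ is the case $a\equiv1$.

If $f_a$ is real and $\|f_a\|_2=1$, its spectral measure $N_E^{-1}\sum|a(\xi)|^2\delta_{\xi/\sqrt E}$ is a symmetric probability measure on the unit circle. For any such measure $\mu$, let $F_\mu$ be the centred stationary Gaussian field on $\mathbb R^2$ with spectral measure $\mu$. In this setting, Berry's random wave model [Be] predicts that for uniformly random $x$, the field $y\mapsto f_a(x+y/\sqrt E)$ resembles $F_\mu$.

### Previous results

Bourgain [B] proved this prediction under an arithmetic hypothesis: for some $\gamma<1/2$ and each fixed $m\geq3$, the equation $\xi_1+\dots+\xi_m=0$ eventually has at most $N_E^{\gamma m}$ non-degenerate solutions in $\Lambda_E$. He verified the hypothesis in two cases:

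- for a density-one set of energies, using work of Bombieri and Bourgain [BB];
- when $E$ has $o(\log N_E)$ prime factors, using the Evertse–Schlickewei–Schmidt bound for unit equations [ESS].

He observed [B, Remark 1] that the general case would follow from a conjectural bound for unit equations that is subexponential in the rank. His "de-randomisation" was developed by Buckley and Wigman [BW], Ingremeau [I] and Sartori [S]. They allow any coefficients with $|a|\le N_E^{o(1)}$, but retain the arithmetic hypothesis (it is assumption A1 in [S]).

For unrestricted $E$, only low moments are understood. Zygmund's argument [Z] evaluates the fourth moment. After work of Bombieri–Bourgain [BB], Cushman–Demeter–Wu [CDW] and Li–Yung [LY], Xie and Zhang [XZ] recently proved that $\|f_E\|_6=O(1)$, and that $\|f_a\|_p\ll_p\|f_a\|_2$ for $p<6$. For $k\ge4$, their bound is $\int f_E^{2k}\ll N_E^{k-3-\delta}$ with a small $\delta>0$, and boundedness of these moments is open. So the usual method of moments is not available for general $E$.

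### New results

Let $E_n$ be a sequence of levels and let $a_n:\Lambda_{E_n}\to\mathbb C$. We call $(a_n)$ *bounded* if $\sup_n\|a_n\|_\infty<\infty$.

**Definition.** A bounded sequence $(a_n)$ is *multiplicatively compact* if for every $\delta>0$ there is $K$ with the following property. For every $n$ and every coprime factorisation $E_n=DE'$, the functions
$$\xi\mapsto a_n(\alpha\xi)\quad(\xi\in\Lambda_{E'}),\qquad \alpha\in\Lambda_D,$$
can be covered by $K$ balls of radius $\delta$ in $L^2(\Lambda_{E'})$. Here $\Lambda_{E'}$ carries the uniform probability measure.

This class is closed under sums and products. It contains:

- the constant $a_n\equiv1$;
- the restrictions of arbitrary unitary characters $\chi_n$ of $\mathbb Q(i)^\times$;
- the functions $a_n(\xi)=\varphi_n(\arg\xi)$, where the $\varphi_n$ are uniformly bounded and have uniformly bounded variation (see §7).

A *split prime* is a rational prime $p\equiv1\pmod 4$. We consider two settings.

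**(A)** The coefficients are multiplicatively compact, and $(E_n)$ is any sequence with $N_{E_n}\to\infty$.

**(B)** The coefficients are bounded, and $\sum_{p\mid E_n,\ p\text{ split}}(v_p(E_n)-1)\to\infty$.

The condition on $E_n$ in (B) holds for every sequence of perfect squares with $N_{E_n}\to\infty$.

**Theorem 1.** *Assume* (A) *or* (B). *Suppose that $f_n=f_{a_n}$ is real, that $\|f_n\|_2=1$, and that its spectral measure converges weakly to $\mu$. Then, for $x$ uniform on $\mathbb T^2$,*
$$\big(y\mapsto f_n(x+y/\sqrt{E_n})\big)\longrightarrow F_\mu\qquad\text{in law in }C^\infty(\mathbb R^2).$$

The spectral measures always converge along subsequences. Hence, for all $t\in\mathbb R$,
$$\operatorname{vol}\{x:f_E(x)\le t\}\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-u^2/2}\,du\qquad\text{as }N_E\to\infty .$$
The condition $N_E\to\infty$ is also necessary, because $|f_E|\le\sqrt{N_E}$.

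Theorem 1 follows from a joint central limit theorem. Call a sequence of random vectors in $\mathbb C^l=\mathbb R^{2l}$ *asymptotically Gaussian* if, along every subsequence on which its covariance matrix converges, it converges in law to the centred Gaussian vector with the limiting covariance.

**Theorem 2.** *Let $N_{E_n}\to\infty$. For $1\le j\le l$, let $(a_n^{(j)})$ be bounded coefficients of level $E_n$, and let $z_n^{(j)}\in\mathbb T^2$ be arbitrary. For $x$ uniform on $\mathbb T^2$, consider the vector*
$$\big(f_{a_n^{(j)}}(x+z_n^{(j)})\big)_{1\le j\le l}.$$

1. *Under* (A) *or* (B), *it is asymptotically Gaussian.*
2. *In all cases, every limit law has finite moments of all orders, and its moments of order at most $7$ are those of a centred Gaussian vector.*

Let $\mathcal N(f)$ be the number of nodal domains of $f$. Let $c_{NS}(\mu)$ be the Nazarov–Sodin constant [NS], the mean number of bounded nodal domains of $F_\mu$ per unit area.

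**Corollary 3 (nodal domains).** *Under the hypotheses of Theorem 1, $\mathcal N(f_n)/E_n\to c_{NS}(\mu)$. In particular, if $\mu_E$ is the spectral measure of $f_E$, then*
$$\mathcal N(f_E)=\big(c_{NS}(\mu_E)+o(1)\big)E\qquad\text{as }N_E\to\infty.$$

**Corollary 4 (Planck-scale mass).** *Under the hypotheses of Theorem 1, fix $R>0$ and put $r=R/\sqrt{E_n}$. Then*
$$\frac1{\pi r^2}\int_{B(x,r)}f_n^2\longrightarrow\frac1{\pi R^2}\int_{B(0,R)}F_\mu^2\qquad\text{in law.}$$
*As $n\to\infty$ and then $R\to\infty$, the left side tends to $1$ in probability if and only if $\mu$ has no atoms.*

We obtain no rate of convergence. For arbitrary bounded coefficients at levels excluded by (B), such as squarefree levels, we prove only part 2 of Theorem 2.

### Method

We never count additive relations of length greater than four. We first show that after removing a set of vanishing measure, all moments are bounded (§4). We then compute these truncated moments by induction on their order $m$.

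To do so, we split each factor according to the valuations of its frequencies at $k$ Gaussian primes. The inductive hypothesis shows that a pattern of valuations contributes only if the bipartitions of $\{1,\dots,m\}$ that it defines form a partial Hadamard matrix. As $k\to\infty$ there are too few such patterns to matter, with two exceptions (§5).

The first exception is $m=4$, which is Zygmund's case. The second is $m=8$ with primes dividing $E$ exactly once. We handle it by a Bessel inequality and the geometry of the circle modulo $p$ (§6). Only this last step needs multiplicative compactness.

Decomposition by valuations is familiar from sum-product theory [Ch]. Xie and Zhang [XZ] use it for the sixth moment, together with a residue-class bound of the kind given in Lemma 4.1.

## 2. Elementary tools

Integrals are over $\mathbb T^2$ unless indicated, and $\mathbb E_s$ denotes an average over a finite set. For nonzero $\alpha,\beta\in\mathbb Z[i]$, put
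$$U_\alpha W(x)=W(\bar\alpha x),\qquad H(\beta)=\bar\beta^{-1}\mathbb Z[i]/\mathbb Z[i],\qquad P_\beta W=\mathbb E_{s\in H(\beta)}W(\cdot+s).$$
Then $U_\alpha e_\xi=e_{\alpha\xi}$, and $U_\alpha W$ has the same distribution as $W$. The operator $P_\beta$ is the orthogonal projection onto the frequencies divisible by $\beta$.

If $p=\varpi\bar\varpi$ is split and $v_p(E)=\nu$, unique factorisation gives
$$\Lambda_E=\bigsqcup_{v=0}^{\nu}\varpi^v\bar\varpi^{\nu-v}\Lambda_{E/p^\nu}.\tag{2.1}$$
A function with frequencies in the $v$-th set is said to have *order* $v$ at $\varpi$. It then has order $\nu-v$ at $\bar\varpi$. We use three simple facts:

- Conjugation and translation preserve orders.
- A function of order greater than $v$ at $\varpi$ is $H(\varpi^{v+1})$-invariant.
- If $f$ and $g$ have different orders at $\varpi$, then $\int fg=0$.

Write
$$\operatorname{Wick}(X_1,\dots,X_m)=\sum_{\text{pairings of }\{1,\dots,m\}}\ \prod_{\text{pairs }\{j,j'\}}\int X_jX_{j'}.$$
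This is zero when $m$ is odd.

**Lemma 2.1** (Zygmund). *For any numbers $c(\xi,\eta)$,*
$$\Big\|\sum_{\xi,\eta\in\Lambda_E,\ \xi+\eta\ne0}c(\xi,\eta)e_{\xi+\eta}\Big\|_2^2\le2\sum|c(\xi,\eta)|^2.\tag{2.2}$$
*In particular, $\|f_a\|_4^4\le3\|f_a\|_2^4$. If $X_1,\dots,X_4$ have level $E$ and coefficients bounded by $M$, then*
$$\int X_1X_2X_3X_4=\operatorname{Wick}(X_1,\dots,X_4)+O(M^4/N_E).\tag{2.3}$$

*Proof.* A chord of the circle with nonzero midpoint is determined by that midpoint. So a nonzero sum $\xi+\eta$ determines the unordered pair $\{\xi,\eta\}$. This gives (2.2), and applying it to $f_a\bar f_a$ gives the $L^4$ bound.

It also shows that every zero-sum quadruple consists of two antipodal pairs. Only $O(N_E)$ quadruples admit more than one such pairing, which gives (2.3). ∎

For $S\subset\Lambda_E$, put
$$\rho(S,\beta)=N_E^{-1}\max_c\#\{\xi\in S:\xi\equiv c\pmod\beta\}.$$

**Lemma 2.2.** *If $f,g$ have frequencies in $S\subset\Lambda_E$ and coefficients bounded by $M$, then*
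$$\mathbb E_{s\in H(\beta)}\Big|\int f(\cdot+s)\,g\Big|^2\le M^4\rho(S,\beta),\tag{2.4}$$
$$\Big\|P_\beta(fg)-\int fg\Big\|_2^2\le2M^4\rho(S,\beta).\tag{2.5}$$

*Proof.* For either choice of sign, at most $\rho(S,\beta)N_E^2$ pairs in $S^2$ satisfy $\xi\equiv\pm\eta\pmod\beta$. For (2.4), expand $|\sum_\xi\hat f(\xi)\hat g(-\xi)e_\xi(s)|^2$ and average over $s$. For (2.5), use (2.2). ∎

Let $\Delta_sW=W(\cdot+s)\overline W$. These operations commute with each other. With $s_j$ ranging over $H(\beta_j)$, define the box norm by
$$\|W\|_{\beta_1,\dots,\beta_d}^{2^d}=\mathbb E_{s_1,\dots,s_d}\int\Delta_{s_1}\cdots\Delta_{s_d}W=\mathbb E_{s_2,\dots,s_d}\|P_{\beta_1}\Delta_{s_2}\cdots\Delta_{s_d}W\|_2^2.\tag{2.6}$$
It is translation invariant. It is also invariant under $U_\alpha$ if $\alpha$ is coprime to every $\beta_j$, since multiplication by $\bar\alpha$ then permutes each $H(\beta_j)$.

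The next lemma is the standard Cauchy–Schwarz inequality for Gowers-type norms (cf. [G]).

**Lemma 2.3.** *Let $W,F_1,\dots,F_d$ be bounded functions, with $F_j$ invariant under $H(\beta_j)$. Then*
$$\Big|\int WF_1\cdots F_d\Big|\le\|W\|_{\beta_1,\dots,\beta_d}\prod_{j=1}^d\|F_j\|_{2^d}.$$

*Proof.* The left side is at most $\|F_d\|_2\|P_{\beta_d}(WF_1\cdots F_{d-1})\|_2$. This settles $d=1$. For $d>1$, the square of the second factor equals
$$\mathbb E_{s\in H(\beta_d)}\int\Delta_sW\prod_{j<d}\Delta_sF_j.$$
Each $\Delta_sF_j$ is $H(\beta_j)$-invariant, and $\|\Delta_sF_j\|_{2^{d-1}}\le\|F_j\|_{2^d}^2$. Apply the case $d-1$, and then Hölder's inequality in $s$. ∎

## 3. Reduction to many primes with the same exponent

From now on we suppress the index $n$. Sequences need only be defined for large $n$. The symbols $o(1)$ and $\limsup$ refer to $n\to\infty$ with all other parameters fixed.

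To prove Theorem 2, it suffices to show that every subsequence has a further subsequence on which the conclusion holds. Since $N_E=4\prod_{p\text{ split}}(v_p(E)+1)\to\infty$, we may assume one of the following.

**(I)** There is a split prime $p=p(n)$ with $v_p(E)\to\infty$.

**(II)** For a fixed $\nu\ge1$, the number of split primes with $v_p(E)=\nu$ tends to infinity.

Under (B), we may take $\nu\ge2$ in (II).

In case (I), all bounded coefficients give Gaussian limits. By the Cramér–Wold device, it suffices to treat one real $f$ with bounded coefficients and $\|f\|_2^2\to\sigma^2$.

Put $\nu=v_p(E)$ and write $f=\sum_{v=0}^\nu h_v$ according to (2.1). Each $h_v$ is real and $H(\varpi^v)$-invariant, and $P_{\varpi^{v+1}}h_v=0$. So $h_\nu,\dots,h_0$ are martingale differences for the $\sigma$-algebras of $H(\varpi^v)$-invariant sets. Since $\|h_v\|_2^2\ll1/\nu$, Lemma 2.1 gives
$$\int\max_v|h_v|^4\le3\sum_v\|h_v\|_2^4\to0,\qquad\Big\|\sum_vh_v^2-\|f\|_2^2\Big\|_2^2\le2\sum_v\|h_v\|_2^4\to0 .$$
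McLeish's theorem [M] says that the row sums of a martingale difference array converge in law to $N(0,\sigma^2)$ if the largest term tends to $0$ in $L^2$ and the sum of squares tends to $\sigma^2$ in probability. This settles case (I).

In §§4–6 we assume (II). We fix $\nu$, put $q=\nu+1$, and call any sequence of levels satisfying (II) with this $\nu$ *admissible*. Constants may depend on $\nu$.

Let $p_1>p_2>\cdots$ be the split primes with exponent $\nu$ in $E$, and write $p_\ell=\varpi_\ell\bar\varpi_\ell$. Deleting a fixed number of the factors $p_\ell^\nu$ from $E$ preserves admissibility.

## 4. Residues and tails

**Lemma 4.1.** *Fix a finite set $I$ of indices and $\ell\in I$. Let $E'=E/\prod_{j\in I}p_j^\nu$, and let $\varpi$ be either Gaussian prime above $p_\ell$. Then $\rho(\Lambda_{E'},\varpi)\to0$.*

*Proof.* For $j>\max I$, let $u_j=\varpi_j/\bar\varpi_j\in(\mathbb Z[i]/\varpi)^\times$. These elements are distinct. Indeed, $u_j=u_{j'}$ with $j\neq j'$ would imply $p_\ell\mid\operatorname{Im}(\varpi_j\bar\varpi_{j'})$. That integer is nonzero by unique factorisation, and its absolute value is at most $\sqrt{p_jp_{j'}}<p_\ell$.

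Fix $d$. For large $n$, we can greedily choose $d$ of the $u_j$ whose $2^d$ subset products are distinct, since at most $3^d$ values are forbidden at each step.

Take $\xi$ uniform in $\Lambda_{E'}$, and condition on everything in its factorisation except its valuations $v_j$ at the $d$ chosen primes $\varpi_j$. These valuations are independent and uniform on $\{0,\dots,\nu\}$. Also $\xi\equiv c\prod u_j^{v_j}\pmod\varpi$ for a fixed invertible $c$.

Partition $\{0,\dots,\nu\}$ into $\lceil q/2\rceil$ intervals of at most two integers. The residue map is injective on each product of $d$ such intervals. So each residue has probability at most $(\lceil q/2\rceil/q)^d\le(2/3)^d$. Since $d$ is arbitrary, the lemma follows. ∎

Combining the lemma with (2.1), for fixed $\ell$, $\varpi\mid p_\ell$ and $0\le v\le\nu$, we get
$$\rho\big(\{\xi\in\Lambda_E:v_\varpi(\xi)=v\},\ \varpi^{v+1}\big)\to0.\tag{4.1}$$

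**Proposition 4.2.** *For $\lambda>0$, let*
$$T(\lambda)=\sup\ \limsup_{n\to\infty}\int|f_a|^4\,\mathbf 1_{|f_a|>\lambda},$$
*where the supremum is over all admissible sequences of levels and all coefficients with $|a|\le1$. Then $T(\lambda)\le C_A\lambda^{-A}$ for every $A>0$ and $\lambda\geq1$.*

*Proof.* Lemma 2.1 gives $T\le3$. Apply (2.1) at $p_1$ to write $f=f_a=q^{-1/2}\sum_{v=0}^\nu h_v$. Each $h_v$ is the image under some $U_\alpha$ of an eigenfunction of admissible level $E/p_1^\nu$ with coefficients bounded by $1$. So $T$ also controls the tails of $h_v$.

At a given point, choose $v$ with $|h_v|$ largest. There are two possibilities.

- If $|h_w|\le|h_v|/(10q)$ for all $w\ne v$, then $|f|\le1.1\,q^{-1/2}|h_v|\le|h_v|$.
- Otherwise $|h_v|<10q|h_w|$ for some $w\ne v$, and we use $|f|\le\sqrt q\,|h_v|$.

Put $G_v=|h_v|^2\mathbf 1_{|h_v|>\lambda/\sqrt q}$. In both cases,
$$|f|^4\mathbf 1_{|f|>\lambda}\le\frac{1.1^4}{q^2}\sum_v|h_v|^4\mathbf 1_{|h_v|>\lambda}+100q^4\sum_{v\ne w}|h_w|^2G_v .$$

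Fix $v\ne w$. At one of the two primes $\varpi$ above $p_1$, the order $u$ of $h_w$ is smaller than the order of $h_v$. With $\beta=\varpi^{u+1}$, the function $G_v$ is $H(\beta)$-invariant. Also $\|G_v\|_2\le\sqrt3$ and $\|h_w\|_2\le1$. By (2.5) and (4.1),
$$\int|h_w|^2G_v=\int P_\beta(|h_w|^2)\,G_v\le\int G_v+o(1)\le q\lambda^{-2}T(\lambda/\sqrt q)+o(1).$$

Since $1.1^4/q\le3/4$, we obtain
$$T(\lambda)\le\tfrac34T(\lambda)+C\lambda^{-2}T(\lambda/\sqrt q).$$
As $T$ is finite, $T(\lambda)\le4C\lambda^{-2}T(\lambda/\sqrt q)$ for all $\lambda>0$. Iterating this and using $T\le3$ proves the proposition. ∎

### Regularisation

Let $X$ be a sequence of eigenfunctions of admissible level with coefficients bounded by $1$. For fixed $\tau$ and $r\ge4$, dyadic decomposition gives
$$\limsup\int|X|^r\mathbf 1_{|X|\le\tau}\le1+\sum_{j\ge0}2^{(j+1)(r-4)}T(2^j).$$
The right side is finite and independent of $\tau$ and $X$. By a diagonal argument, we can choose $\tau_n\to\infty$ so slowly that $\widetilde X=X\mathbf 1_{|X|\le\tau_n}$ satisfies
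$$\|X-\widetilde X\|_4\to0,\qquad\limsup\|\widetilde X\|_r\le C_r\quad\text{for all }r<\infty.\tag{4.2}$$
The first assertion holds because $T(\lambda)\to0$. **The constants $C_r$ depend only on $r$ and $\nu$.** Note that $\widetilde X$ is invariant under every translation that fixes $X$. For general bounded coefficients, we define $\widetilde X$ by scaling.

Call a sequence a *regularisation* of $X$ if it is bounded in every $L^r$, $r<\infty$, and differs from $X$ by $o(1)$ in $L^2$. By interpolation, two regularisations differ by $o(1)$ in every such $L^r$. Hence
$$\kappa(X_1,\dots,X_m)=\int\widetilde X_1\cdots\widetilde X_m-\operatorname{Wick}(X_1,\dots,X_m)$$
is independent of the choice of regularisations, up to $o(1)$. A fixed linear combination of regularisations regularises the corresponding linear combination. So $\kappa$ is multilinear up to $o(1)$.

## 5. The induction on moments

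Fix an admissible sequence $E$. Let $\mathcal A$ be either the class of bounded coefficient sequences or the class of multiplicatively compact ones. Let $\mathcal V$ consist of all sequences $f_a(\cdot+z)$ of level $E$, with $a\in\mathcal A$ and $z=z_n$ arbitrary.

The class $\mathcal V$ is closed under scalar multiplication, translation and conjugation. It is also closed under restricting the frequencies to prescribed orders at $\varpi_1,\dots,\varpi_k$. Indeed, the indicator of such a set of frequencies is multiplicatively compact, because the family in the definition has at most two members.

Consider the statement

**G($m$):** $\kappa(X_1,\dots,X_m)\to0$ for all $X_1,\dots,X_m\in\mathcal V$.

By choosing a nearly worst translation for each $n$, we see that G($m$) implies
$$\sup_{z_1,\dots,z_m}\Big|\int\prod_j\widetilde X_j(\cdot+z_j)-\operatorname{Wick}\big(X_1(\cdot+z_1),\dots,X_m(\cdot+z_m)\big)\Big|\to0.\tag{5.1}$$
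G(1) and G(2) follow from (4.2). G(4) follows from (4.2) and (2.3).

**Proposition 5.1.** *Let $m\ge3$, $m\ne4$ and $(m,q)\ne(8,2)$. If* G($m'$) *holds for all $m'<m$, then* G($m$) *holds.*

For the rest of this section we assume G($m'$) for all $m'<m$. The restrictions on $(m,q)$ are used only in the final count.

### Patterns

Take $X_1,\dots,X_m\in\mathcal V$. By scaling, assume their coefficients are bounded by $1$. Fix $k$, and put
$$E'=E/(p_1\cdots p_k)^\nu,\qquad\alpha_w=\prod_{\ell\le k}\varpi_\ell^{w_\ell}\bar\varpi_\ell^{\nu-w_\ell}\quad(w\in\{0,\dots,\nu\}^k).$$
By (2.1),
$$X_j=q^{-k/2}\sum_wX_{j,w},$$
where $X_{j,w}\in\mathcal V$ is the image under $U_{\alpha_w}$ of an eigenfunction of level $E'$ with coefficients bounded by $1$. So $X_{j,w}$ satisfies (4.2) with constants **independent of $k$**. By multilinearity,
$$\kappa(X_1,\dots,X_m)=q^{-km/2}\sum_{w^1,\dots,w^m}\kappa(X_{1,w^1},\dots,X_{m,w^m})+o(1).\tag{5.2}$$
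Each term of the sum has absolute value at most $C_m+o(1)$.

A *pattern* is an $m\times k$ matrix with rows $w^1,\dots,w^m$. It is *negligible* if its term in (5.2) tends to zero. A column taking exactly two values defines an unordered bipartition of $\{1,\dots,m\}$. Two bipartitions into halves are *orthogonal* if all four intersections of their parts have size $m/4$.

**Lemma 5.2.** *A pattern is negligible unless both of the following hold.*

1. *Every non-constant column takes exactly two values, each $m/2$ times.*
2. *Any two non-constant columns define equal or orthogonal bipartitions.*

*Proof.* Write $Y_j=X_{j,w^j}$. Choose $d\in\{1,2\}$ non-constant columns in distinct positions. For the $t$-th chosen column, choose either Gaussian prime $\varpi$ above its rational prime. Let $v$ be the smallest order at $\varpi$ among the $Y_j$, let $J_t$ be the set of $j$ attaining it, and let $\beta_t=\varpi^{v+1}$. Then $\widetilde Y_j$ is $H(\beta_t)$-invariant for $j\notin J_t$. Put $A=J_1\cap\dots\cap J_d$.

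*Claim: if $0<|A|<m/2^d$, the pattern is negligible.*

Put $Z=\prod_{j\in A}\widetilde Y_j$, $c=\int Z$ and $W=Z-c$. If $j\in A$ and $j'\notin A$, then $Y_j$ and $Y_{j'}$ have different orders at some prime, so $\int Y_jY_{j'}=0$. The Wick sum therefore factors over $A$ and its complement. Applying the inductive hypothesis to both factors gives
$$\kappa(Y_1,\dots,Y_m)=\int W\prod_{j\notin A}\widetilde Y_j+o(1).$$
Each factor with $j\notin A$ is invariant under some $H(\beta_t)$. By Lemma 2.3, it suffices to prove $\|W\|_{\beta_1,\dots,\beta_d}\to0$.

Let $\mathcal C$ denote complex conjugation, let $s=(s_1,\dots,s_d)$ range over $\prod_tH(\beta_t)$, and let $\Omega\subset\{0,1\}^d$. The product
$$\prod_{\omega\in\Omega}\mathcal C^{d-|\omega|}Z(\cdot+\omega\cdot s)$$
consists of at most $2^d|A|<m$ translates of the $\widetilde Y_j$ and their conjugates. By (5.1), its integral equals the corresponding Wick sum plus $o(1)$, uniformly in $s$.

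Consider a covariance in this Wick sum between factors belonging to $\omega\ne\omega'$. Choose $t$ with $\omega_t\ne\omega'_t$. Both factors have the same order at the $t$-th chosen prime, since $A\subset J_t$. Apply (2.4) and (4.1) in the variable $s_t$, with any other variable fixed. They show that this covariance tends to zero in mean square over $s$.

All covariances are bounded. So, after averaging over $s$, only pairings within each $\omega$ survive. Using G($|A|$), we obtain
$$\mathbb E_s\int\prod_{\omega\in\Omega}\mathcal C^{d-|\omega|}Z(\cdot+\omega\cdot s)=\prod_{\omega\in\Omega}\mathcal C^{d-|\omega|}c+o(1).$$
Expanding $W=Z-c$ in (2.6) now gives
$$\|W\|_{\beta_1,\dots,\beta_d}^{2^d}=\prod_{\omega\in\{0,1\}^d}\mathcal C^{d-|\omega|}(c-c)+o(1)=o(1).$$
This proves the claim.

Now suppose the pattern is not negligible. Apply the claim with $d=1$ and with each of the two Gaussian primes. It shows that the minimum and the maximum of a non-constant column are each attained at least $m/2$ times. This proves (1).

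With $d=2$, the four choices of Gaussian primes realise as $A$ all four intersections of halves. So each intersection is empty or has size at least $m/4$. If one is empty, the bipartitions coincide. Otherwise all four have size $m/4$. This proves (2). ∎

*Proof of Proposition 5.1.* Represent each bipartition into halves by a vector in $\{\pm1\}^m$. This vector is orthogonal to $(1,\dots,1)$, and orthogonal bipartitions give orthogonal vectors. So a non-negligible pattern involves at most $b_m$ distinct bipartitions, where
$$b_m=\begin{cases}0,&m\text{ odd},\\1,&m\equiv2\pmod4,\\m-1,&m\equiv0\pmod4.\end{cases}$$

There are $O_m(1)$ possible sets of bipartitions. There are $q$ constant columns, and $q(q-1)$ columns for each bipartition. Hence (5.2) gives
$$\limsup|\kappa(X_1,\dots,X_m)|\le C_m\theta^k,\qquad\theta=\frac{q+b_mq(q-1)}{q^{m/2}}.$$
We check that $\theta<1$ in every case of the proposition.

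- For odd $m\ge3$, we have $\theta=q^{1-m/2}$.
- For $m\equiv2\pmod4$ with $m\ge6$, we have $\theta=q^{2-m/2}$.
- For $m\equiv0\pmod 4$ with $m\ge12$, we have $\theta\le mq^{2-m/2}\le m2^{2-m/2}\le3/4$.
- For $m=8$, we have $\theta=(7q-6)/q^3$, which is less than $1$ when $q\ge3$.

Letting $k\to\infty$ proves G($m$). ∎

## 6. The eighth moment

When $(m,q)=(8,2)$, the count above gives $\theta=1$. A familiar example shows why this case needs a further idea. Let $Q$ be a uniformly random polynomial of degree at most two on $\mathbb F_2^k$. The sum $2^{-k/2}\sum_w(-1)^{Q(w)}$ has asymptotically Gaussian moments up to order seven, but affine $3$-planes contribute to its eighth moment. We must exclude this behaviour for eigenfunctions.

Throughout this section $\nu=1$, $k$ is fixed when $n\to\infty$, and $E'=E/(p_1\cdots p_k)$.

**Lemma 6.1.** *Let $g$ have level $E'$ and coefficients bounded by $1$. Let $\ell_1,\ell_2,\ell_3\le k$ be distinct, put $p=p_{\ell_1}$, and let $\gamma_2,\gamma_3$ be Gaussian primes above $p_{\ell_2},p_{\ell_3}$. Then*
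$$\mathbb E_{s\in H(\gamma_2),\,t\in H(\gamma_3)}\|P_p\Delta_s\Delta_t\tilde g\|_2^2\to0 .$$

*Proof.* By (4.2), the functions $P_p\Delta_s\Delta_t\tilde g$ are bounded in $L^4$, and they differ from $P_p\Delta_s\Delta_tg$ by $o(1)$ in $L^1$. Both statements are uniform in $s,t$. By interpolation, it suffices to prove
$$\mathbb E_{s,t}\|P_p\Delta_s\Delta_tg\|_1\to0.$$

Write $\Delta_s\Delta_tg=h_1h_2h_3h_4$, where the $h_j$ are translates of $g$ or $\bar g$ by $0,s,t,s+t$. Decompose $h_j=\sum_ch_{j,c}$ according to the residue $c$ of the frequency modulo $p$. Then
$$P_p(h_1h_2h_3h_4)=\sum_{c_1+c_2+c_3+c_4=0}h_{1,c_1}h_{2,c_2}h_{3,c_3}h_{4,c_4}.$$

Since $p\nmid E'$, the isomorphism $\mathbb Z[i]/p\cong\mathbb F_p^2$ sends each residue $c_j$ that occurs to a point $(x_j,E'/x_j)$. The zero-sum condition becomes $\sum x_j=\sum x_j^{-1}=0$. Consequently
$$(x_1+x_2)(x_1+x_3)(x_1+x_4)=x_1^2\sum_jx_j+x_1x_2x_3x_4\sum_jx_j^{-1}=0.$$
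So the $c_j$ form two opposite pairs. If they do so in more than one way, they all belong to $\{\pm c_1\}$. Therefore
$$|P_p(h_1h_2h_3h_4)|\le\sum_{\text{pairings}}\ \prod_{\text{pairs }\{j,j'\}}|P_p(h_jh_{j'})|+C\sum_{j,c}|h_{j,c}|^4.$$

Put $\rho=\rho(\Lambda_{E'},p)$, which tends to zero by Lemma 4.1. By Lemma 2.1, the last sum has integral at most $3\sum_{j,c}\|h_{j,c}\|_2^4\le12\rho$. By (2.5),
$$\|P_p(h_jh_{j'})\|_2^2\le\Big|\int h_jh_{j'}\Big|^2+2\rho .$$
For $j\ne j'$, the two shifts differ in $s$ or in $t$. So (2.4) and Lemma 4.1 give $\mathbb E_{s,t}|\int h_jh_{j'}|^2\to0$. The Cauchy–Schwarz inequality completes the proof. ∎

**Lemma 6.2.** *Let $g,\gamma_2,\gamma_3$ be as in Lemma 6.1, and let $B\subset\{1,\dots,k\}\setminus\{\ell_2,\ell_3\}$ have $L$ elements. Let $\Gamma$ be the set of the $2^L$ products obtained by choosing one of $\varpi_\ell,\bar\varpi_\ell$ for each $\ell\in B$. Then, with an absolute constant $C$,*
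$$\limsup\ \mathbb E_{\gamma\in\Gamma}\|\tilde g\|_{\gamma,\gamma_2,\gamma_3}\le C2^{-L/8}.$$

*Proof.* A Gaussian integer divisible by two distinct members of $\Gamma$ is divisible by $p_\ell$ for some $\ell\in B$. So Parseval's identity gives, for every $u\in L^2$,
$$\mathbb E_{\gamma\in\Gamma}\|P_\gamma u\|_2^2\le2^{-L}\|u\|_2^2+\sum_{\ell\in B}\|P_{p_\ell}u\|_2^2 .$$
Take $u=\Delta_s\Delta_t\tilde g$ and average over $s\in H(\gamma_2)$ and $t\in H(\gamma_3)$. By (2.6) and Lemma 6.1,
$$\mathbb E_{\gamma\in\Gamma}\|\tilde g\|_{\gamma,\gamma_2,\gamma_3}^8\le2^{-L}\|\tilde g\|_8^8+o(1).$$
Now apply (4.2) and Hölder's inequality. ∎

**Proposition 6.3.** *If $\nu=1$ and $\mathcal A$ is the multiplicatively compact class, then* G(8) *holds.*

*Proof.* By §5, G($m$) holds for $m\le7$. So we may use (5.2) and Lemma 5.2 with $m=8$. The normalising factor in (5.2) is $16^{-k}$. Fix $\delta>0$ and an integer $L\ge1$. Below, $C$ denotes absolute constants.

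*Step 1: the patterns that remain.* There are at most $C14^k$ non-negligible patterns involving at most six bipartitions. They contribute at most $C(7/8)^k+o(1)$.

For the others, fix one of the finitely many systems $\mathcal F$ of seven mutually orthogonal bipartitions into halves. Consider the $16^k$ patterns whose columns are constant or define a member of $\mathcal F$. Such a pattern is specified by two independent pieces of data:

- its first row $w\in\{0,1\}^k$;
- the sequence $\sigma\in(\mathcal F\cup\{\text{constant}\})^k$ of its column types.

Write $\kappa(w,\sigma)$ for its term in (5.2).

The seven sign vectors of $\mathcal F$ and the vector $(1,\dots,1)$ form a basis of $\mathbb R^8$. Hence any two indices are separated by some member of $\mathcal F$. Take distinct $S_1,S_2\in\mathcal F$. Their halves containing $1$ intersect in a set $\{1,j_0\}$. Choose $S_3\in\mathcal F$ separating $1$ from $j_0$. Then every $j\ne1$ is separated from $1$ by one of $S_1,S_2,S_3$.

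Call $\sigma$ *good* if $S_1$ occurs at least $L$ times and both $S_2$ and $S_3$ occur. The proportion $\varepsilon_{k,L}$ of sequences that are not good tends to zero as $k\to\infty$ with $L$ fixed.

*Step 2: reduction to a box norm.* Fix a good $\sigma$. Choose a set $B$ of $L$ columns of type $S_1$, and columns $\ell_2,\ell_3$ of types $S_2,S_3$. For each $\ell$, let $\beta_\ell(w)$ be whichever of $\varpi_\ell,\bar\varpi_\ell$ does not divide $\alpha_w$. Put
$$\gamma_1(w)=\prod_{\ell\in B}\beta_\ell(w),\qquad\gamma_2(w)=\beta_{\ell_2}(w),\qquad\gamma_3(w)=\beta_{\ell_3}(w).$$

Let $Y_1,\dots,Y_8$ be the functions of the pattern $(w,\sigma)$. If column $\ell$ separates $j$ from $1$, then every frequency of $Y_j$ is divisible by $\beta_\ell(w)$. We can therefore group the factors as
$$\widetilde Y_2\cdots\widetilde Y_8=F_1F_2F_3,\qquad F_t\text{ invariant under }H(\gamma_t(w)).$$
By (4.2), the norms $\|F_t\|_8$ and $\|F_1F_2F_3\|_2$ are at most $C+o(1)$. Also $\int Y_1Y_j=0$ for all $j\ne1$, so the Wick term vanishes. Thus
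$$\kappa(w,\sigma)=\int\widetilde Y_1F_1F_2F_3.$$

Write $X_1=f_a(\cdot+z)$. Then $Y_1=(U_{\alpha_w}g_w)(\cdot+z)$, where $g_w$ has level $E'$ and coefficients $\xi\mapsto a(\alpha_w\xi)$.

By multiplicative compactness, for each $n$ we can choose $g^{(1)},\dots,g^{(K)}$ among the $g_w$ so that every $g_w$ is within $\delta$ of one of them in $L^2$. Here $K$ depends on $\delta$ and the sequence $a$, but **not on $n$, $k$ or $L$**.

Replace $\widetilde Y_1$ by $(U_{\alpha_w}\tilde g^{(r)})(\cdot+z)$ for the appropriate $r$. This changes the integral by at most $C\delta+o(1)$. Since $\alpha_w$ is coprime to each $\gamma_t(w)$, Lemma 2.3 and the invariance of the box norm give
$$|\kappa(w,\sigma)|\le C\delta+C\sum_{r\le K}\|\tilde g^{(r)}\|_{\gamma_1(w),\gamma_2(w),\gamma_3(w)}+o(1).$$

*Step 3: averaging over the first row.* Fix the coordinates of $w$ outside $B$, and vary those in $B$. Then $\gamma_2,\gamma_3$ stay fixed, while $\gamma_1$ runs through $\Gamma$. Lemma 6.2 gives
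$$\limsup\ \mathbb E_w|\kappa(w,\sigma)|\le C\delta+CK2^{-L/8}.$$
Averaging over $\sigma$ and summing over $\mathcal F$, we conclude that
$$\limsup|\kappa(X_1,\dots,X_8)|\le C\Big((7/8)^k+\varepsilon_{k,L}+\delta+K2^{-L/8}\Big).$$
Let $k\to\infty$, then $L\to\infty$, and finally $\delta\to0$. ∎

## 7. Proofs of the main results

**Proof of Theorem 2.** By §3, we may assume case (II).

Under (B), take $\mathcal A$ to be the bounded class. Here $q\ge3$, so G(1), G(2), G(4) and Proposition 5.1 give G($m$) for every $m$. Under (A), take $\mathcal A$ to be the multiplicatively compact class. The same induction applies, with Proposition 6.3 supplying the case $(m,q)=(8,2)$.

The class $\mathcal V$ is closed under conjugation. So along any subsequence on which the covariances converge, all joint moments of the real and imaginary parts of the regularised vector converge to Gaussian moments. By the method of moments, the regularised vector converges in law to the Gaussian. The original vector differs from it by $o(1)$ in $L^2$. This proves part 1.

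For part 2, take the bounded class. By (4.2), the moments of any limit law are finite and are the limits of the regularised moments. By §5, G($m$) holds for $m\le7$ for every $q$. ∎

**Proof of Theorem 1.** Put $F_n(y)=f_n(x+y/\sqrt{E_n})$. Its covariance function is the Fourier transform of the spectral measure of $f_n$, so it converges to the covariance function of $F_\mu$. Theorem 2, with $z_n^{(j)}=y_j/\sqrt{E_n}$, gives convergence of the finite-dimensional distributions.

By Parseval's identity, every derivative of $F_n$ of order $j$ has mean square at most $(2\pi)^{2j}$ at each point $y$. The Sobolev and Rellich embedding theorems then give tightness in $C^\infty(\mathbb R^2)$. ∎

**Proof of Corollary 3.** We follow the deduction in [B, BW]. Let $\mathcal N_R(F)$ count the nodal domains of $F$ contained in the open square $(-R/2,R/2)^2$. The localisation lemma of [BW, §2], valid for every eigenfunction when $1<R<\sqrt{E_n}$, states that
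$$\mathcal N(f_n)/E_n=R^{-2}\,\mathbb E\,\mathcal N_R(F_n)+O(1/R).$$
The Faber–Krahn inequality gives $\mathcal N_R(F_n)\le CR^2$.

Almost surely, $0$ is a regular value of $F_\mu$. If $\mu$ is supported on one antipodal pair, this holds because $F_\mu$ is a single cosine wave. Otherwise $(F_\mu(0),\nabla F_\mu(0))$ is non-degenerate, and it follows from Bulinskaya's lemma (see [NS]).

By Theorem 1 and Skorokhod's representation theorem, we may assume that $F_n\to F_\mu$ locally in $C^1$, almost surely. Regular zero sets are stable under small $C^1$ perturbations. So almost surely, for large $n$,
$$\mathcal N_{R-1}(F_\mu)\le\mathcal N_R(F_n)\le\mathcal N_{R+1}(F_\mu).$$
By [NS], $\mathbb E\,\mathcal N_R(F_\mu)/R^2\to c_{NS}(\mu)$ as $R\to\infty$; for a single cosine wave both sides are zero. Take expectations using the bound $CR^2$, let $n\to\infty$, and then let $R\to\infty$. This proves the first assertion.

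The second follows by passing to subsequences, since $c_{NS}$ is weakly continuous [KW]. ∎

**Proof of Corollary 4.** The map $F\mapsto(\pi R^2)^{-1}\int_{B(0,R)}F^2$ is continuous, so the first assertion follows from Theorem 1.

Sartori [S, §2.2] showed that, as $R\to\infty$, the limiting variable converges in law to
$$b+\sum_{\theta\text{ an atom of }\mu}|Z_\theta|^2 .$$
Here $b$ is the mass of the non-atomic part of $\mu$. The $Z_\theta$ are centred complex Gaussians with $\mathbb E|Z_\theta|^2=\mu(\{\theta\})$, independent apart from the relation $Z_{-\theta}=\overline{Z_\theta}$. This variable equals $1$ almost surely exactly when $\mu$ has no atoms. ∎

**The examples in §1.** For a unitary character, $\chi(\alpha\xi)=\chi(\alpha)\chi(\xi)$. So the family in the definition consists of unimodular multiples of one unit vector, and it can be covered by $O(1+1/\delta)$ balls of radius $\delta$.

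Now let $a(\xi)=\varphi(\arg\xi)$, where $\varphi$ is $2\pi$-periodic with $\|\varphi\|_\infty\le M$ and variation at most $M$ over a period. Let $V$ be the nondecreasing variation function of $\varphi$ on $\mathbb R$, and put $\Psi(t)=\mathbb E_{\xi\in\Lambda_{E'}}V(t+\arg\xi)$. For $0\le t\le t'\le2\pi$,
$$\mathbb E_{\xi\in\Lambda_{E'}}|\varphi(t'+\arg\xi)-\varphi(t+\arg\xi)|^2\le2M\big(\Psi(t')-\Psi(t)\big).$$
Since $\Psi(2\pi)-\Psi(0)\le M$, dividing the range of $\Psi$ into short intervals gives a cover by $O(1+M^2/\delta^2)$ balls of radius $\delta$.
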